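# A short proof of the invertibility criterion for iterated Laurent series over a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorchinskiy and Osipov proved that a continuous endomorphism of $A((t_1))\cdots((t_n))$, for any commutative ring $A$, is invertible exactly when its valuation matrix is, and that the inverse is then the adjoint for the residue pairing. Their proof rests on their theory of thick ind-cones. We give an elementary proof that only adjoins one variable to $A$. We also reprove their classification of continuous homomorphisms and their residue formula. Finally, we answer their question whether every continuous homomorphism is injective: it is.

## 1. Statements

Rings are commutative and unital. Order $\mathbb Z^n$ lexicographically, with the last coordinate most significant. Then
$$L_n=L_n(A)=A((t_1))\cdots((t_n))$$
is the ring of series $f=\sum_{l\in\mathbb Z^n}[f]_l\,t^l$ with well-ordered support. Its usual topology [GO, §2] has as basic neighbourhoods of zero the submodules
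$$U_X=\{f:\ [f]_{-l}=0\text{ for all }l\in X\},\qquad X\subset\mathbb Z^n\text{ well-ordered}.$$

Call $g\in L_n$ *small* if $g=g^++\varepsilon$, where $g^+$ has only positive exponents and $\varepsilon$ is nilpotent in $L_n$. After splitting $A$ into a finite product, every unit of $L_n$ has the form
$$c\,t^{v}(1+g),\qquad c\in A^*,\quad v\in\mathbb Z^n,\quad g\text{ small}.\tag{1}$$
This standard fact [GO15, §4.2] defines the *valuation* $v$ of the unit; the appendix recalls a proof. Modulo any prime ideal of $A$, the nilpotent part vanishes and $v$ becomes the least exponent.

In general the valuation is a locally constant function on $\operatorname{Spec}A$. All our assertions can be checked on the factors of a finite product. We therefore assume that $A\ne0$ and that the finitely many given units have the form (1).

For a tuple $u=(u_1,\dots,u_n)$ of units $u_i=c_it^{v_i}(1+g_i)$ of $L_m$, put
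$$u^l=\prod_i u_i^{l_i},\qquad \operatorname{dlog}u=\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n},\qquad M=(v_1|\cdots|v_n).$$
Differential forms lie in the exterior algebra on the $dt_j$, with $d$ given by partial derivatives. The residue of a top form is $\operatorname{res}(f\operatorname{dlog}t)=[f]_0$.

To a continuous $A$-algebra homomorphism $\phi:L_n\to L_m$ we attach the units $u_i=\phi(t_i)$ and their *valuation matrix* $M$. It acts on $n$-forms by $\phi(f\operatorname{dlog}t)=\phi(f)\operatorname{dlog}u$. When $m=n$, its *adjoint* $\phi^\vee$, constructed in §4, is characterized by
$$\operatorname{res}(\phi^\vee(f)\,\omega)=\operatorname{res}(f\,\phi(\omega))\quad\text{for all }f\text{ and all }n\text{-forms }\omega.\tag{2}$$

**Main Theorem** ([GO, Theorem 6.8]). *For a continuous $A$-algebra endomorphism $\phi$ of $L_n(A)$, the following are equivalent:*

*(a) $\phi$ has a continuous inverse;*

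*(b) $\phi$ is surjective;*

*(c) $M\in GL_n(\mathbb Z)$;*

*(d) $M$ is upper triangular with ones on the diagonal.*

*In this case*
$$\phi^{-1}(f)=\phi^\vee(f)=\sum_{l\in\mathbb Z^n}\operatorname{res}\big(fu^{-l}\operatorname{dlog}u\big)\,t^l .$$

Condition (b) is a small addition to the original statement.

### Previous work

For $n=1$ the criterion is due to Morava, after Kapranov [Mo], and to Muñoz Porras and Plaza Martín [MP]. Osipov and Zhu [OZ, §5] treat certain changes of parameters for $n=2$. Over fields, the residue formula goes back to Jacobi. For series with well-ordered support over a field, see Xin [Xi] and Huang [Hu]; Huang also proves a determinant criterion for changes of parameters.

The only proof I know for all $n$ and $A$ is that of [GO], which is still the reference given in [Le]. (I have not consulted the survey [GO20].) It represents the functor of homomorphisms by an ind-scheme. It then uses results of [GO15] on thick ind-cones, connectedness and density to reduce to $\mathbb Q$-algebras and to Laurent polynomials with nilpotent coefficients. After Theorem 6.8, the authors remark that it is unclear how to prove $\phi\phi^\vee=\mathrm{id}$ without that theory.

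The difficulty for $n\ge2$ is that the coefficients of the nilpotent part of a unit need not generate a nilpotent ideal. An example is $1+t_2^{-1}\sum_{j\ge0}x_jt_1^j$ over $\mathbb F_2[x_0,x_1,\dots]/(x_0^2,x_1^2,\dots)$.

### What is new

We replace all of that geometry by the substitution $1+g\rightsquigarrow1+sg$, used twice.

1. In $L_n[[s]]$ the element $1+sg$ is a unit for *every* $g$. So we can lift to characteristic zero without preserving nilpotence, and Jacobi's argument gives the residue formula.
2. Over $A[s]$, the residue formula makes the adjoint a left inverse. The adjoint is injective because it is injective at $s=0$. Hence it is a two-sided inverse, and we put $s=1$.

The proof occupies §§2–4. Section 5, which it does not use, settles the injectivity question of [GO, end of §5].

The use of the adjoint as a left inverse is taken from [GO]. Scaling a perturbation is a familiar device in inversion problems (see [Zh]), and homotheties also underlie thick ind-cones. Lemma 1 is the matrix description of continuous maps known from finiteness spaces [Eh, BCJS].

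The only outside result we use is Neumann's classical lemma [Ne; Pa, Ch. 13, §2]:

- **(N1)** If $X,Y\subset\mathbb Z^n$ are well-ordered, then so is $X+Y$, and addition $X\times Y\to\mathbb Z^n$ has finite fibres.
- **(N2)** A well-ordered set $P$ of positive elements generates a well-ordered monoid, each element of which is a sum of elements of $P$ in only finitely many ways.

## 2. Continuous maps

For $Z\subset\mathbb Z^n$,
$$Z\text{ meets every well-ordered set in a finite set}\iff -Z\text{ is well-ordered}.\tag{3}$$
Indeed, both sides say that $Z$ contains no infinite strictly increasing sequence.

By (3), the monomials $t^l$ tend to zero as $l$ runs through a well-ordered set, and every series is the limit of its finite partial sums. So continuous $A$-linear maps to $L_m$, or to the discrete module $A$, are determined by their values on monomials.

Taking a coefficient is continuous. So is multiplication by a fixed $h$, since $h\,U_{X+\operatorname{supp}h}\subset U_X$. Put $\langle f,h\rangle=[fh]_0$. This pairing is nondegenerate, because $\langle f,t^{-l}\rangle=[f]_l$.

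Call $K:\mathbb Z^n\times\mathbb Z^m\to A$ *admissible* if, for all well-ordered $X$ and $Y$, it is nonzero at only finitely many points of $X\times Y$.

**Lemma 1.** *The rule $K(l,k)=\langle\alpha(t^l),t^k\rangle$ is a bijection from continuous $A$-linear maps $\alpha:L_n\to L_m$ to admissible functions. Every such $\alpha$ has a continuous $A$-linear transpose $\alpha^T:L_m\to L_n$, with $\langle\alpha f,h\rangle=\langle f,\alpha^Th\rangle$.*

*Proof.* Let $\alpha$ be continuous and let $X,Y$ be well-ordered. Then $\alpha(t^l)\in U_Y$ for all but finitely many $l\in X$. For each remaining $l$, the set $Y\cap(-\operatorname{supp}\alpha(t^l))$ is finite by (3). Thus $K$ is admissible, and it determines $\alpha$.

Conversely, given an admissible $K$, put
$$\alpha(f)=\sum_k\Big(\sum_l[f]_lK(l,k)\Big)t^{-k}.$$
The inner sums are finite. The set of $k$ for which the inner sum is nonzero meets every well-ordered set in a finite set, so $\alpha(f)\in L_m$ by (3).

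For well-ordered $Y$, let $Z=\{l: K(l,k)\neq0\text{ for some }k\in Y\}$. Again by (3), $-Z$ is well-ordered. Since $\alpha(U_{-Z})\subset U_Y$, the map $\alpha$ is continuous.

Finally, $\langle\alpha f,h\rangle=\sum_{l,k}[f]_lK(l,k)[h]_k$. Admissibility is symmetric in the two variables, so exchanging them gives $\alpha^T$. ∎

**Lemma 2.** *If $g$ is small, then $1+g$ is a unit, and all its integer powers are supported in one well-ordered set.*

*Proof.* Write $g=g^++\varepsilon$ with $\varepsilon^N=0$. By (N2) and the geometric series, $1+g^+$ is a unit whose integer powers are supported in the monoid generated by $\operatorname{supp}g^+$. Now apply (N1) to
$$(1+g)^k=\sum_{j=0}^{N-1}\binom kj\varepsilon^j(1+g^+)^{k-j},\qquad k\in\mathbb Z.\qquad∎$$

Call $M$ *increasing* if $l>0$ implies $Ml>0$. Equivalently, the last nonzero entry of each column, its *pivot*, exists and is positive, and the pivot rows strictly increase. This condition is clearly sufficient. It is necessary because the standard basis satisfies $e_i>0$ and $e_{i+1}>ke_i$ for all $k$. In particular, a square matrix is increasing exactly when it is upper triangular with positive diagonal.

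**Proposition 3** ([GO, Theorem 4.7]). *Units $u_1,\dots,u_n\in L_m$ are the images of $t_1,\dots,t_n$ under a continuous $A$-algebra homomorphism if and only if $M$ is increasing. The homomorphism is then*
$$\phi(f)=\sum_l[f]_l\,u^l,\tag{4}$$
*where only finitely many terms contribute to each coefficient.*

*Proof.* Let $M$ be increasing. By Lemma 2 and (N1), there is a well-ordered $W$ with $\operatorname{supp}u^l\subset Ml+W$ for all $l$. Hence $\langle u^l,t^k\rangle\ne0$ forces $Ml+w+k=0$ for some $w\in W$.

Since $M$ is injective and preserves order, (N1) shows that this equation has finitely many solutions when $l$ and $k$ range over well-ordered sets. Lemma 1 therefore gives the continuous linear map (4). The expressions $\phi(fh)$ and $\phi(f)\phi(h)$ agree on monomials, and each is linear and continuous in $f$ and in $h$ separately. So they are equal.

Conversely, suppose $\phi$ exists, and let $l>0$. Then $t^{jl}\to0$ as $j\to\infty$, so $u^{jl}\to0$. Reduction modulo a prime ideal shows that $jMl\in\operatorname{supp}u^{jl}$. If $Ml\le0$, the set $Y=\{-jMl:j\ge0\}$ is well-ordered, and $u^{jl}\notin U_Y$ for all $j\geq0$. This is a contradiction. ∎

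## 3. The residue formula

**Lemma 4.** *For any units $u_1,\dots,u_m\in L_m(A)$ and any $l\in\mathbb Z^m$,*
$$\operatorname{res}(u^l\operatorname{dlog}u)=\delta_{l,0}\det M .$$

*Proof.* The constants $c_i$ only multiply the left side by $c^l$, so assume $c_i=1$.

For any ring $R$ and **arbitrary** $g_1,\dots,g_m\in L_m(R)$, the elements $z_i=t^{v_i}(1+sg_i)$ are units of $L_m(R)[[s]]$. Let $d$ and $\operatorname{res}$ act coefficientwise in $s$. We claim that
$$\operatorname{res}(z^l\operatorname{dlog}z)=\delta_{l,0}\det M\quad\text{in }R[[s]].\tag{5}$$

First let $R$ be a $\mathbb Q$-algebra. Exact forms have residue zero, since $t_j\,\partial f/\partial t_j$ has no constant term. If some $l_i\ne0$, then
$$z^l\operatorname{dlog}z=\pm\frac1{l_i}\,d\Big(z^l\bigwedge_{j\ne i}\frac{dz_j}{z_j}\Big)$$
is exact. For $l=0$, write
$$\frac{dz_i}{z_i}=\frac{d(t^{v_i})}{t^{v_i}}+d\big(\log(1+sg_i)\big),$$
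where the logarithm is a power series in $s$. The first summand is closed and the second is exact. So, up to an exact form, $\operatorname{dlog}z$ equals $\bigwedge_i d(t^{v_i})/t^{v_i}=\det M\cdot\operatorname{dlog}t$. This proves (5) for $\mathbb Q$-algebras.

The claim passes from $R$ to its subrings. It also passes to its quotients, since each $g_i$ can be lifted with the same support. Every ring is a quotient of a polynomial ring over $\mathbb Z$, which is a subring of a $\mathbb Q$-algebra. So (5) holds for every $R$.

Now take $R=A$ and the given small $g_i$. Each $sg_i$ is small in $L_m(A[s])$. By Lemma 2, the $z_i$ are already units of the subring $L_m(A[s])\subset L_m(A)[[s]]$. Thus (5) is an identity in $A[s]$, and we may put $s=1$. ∎

Let $\phi:L_n\to L_m$ be a continuous $A$-algebra homomorphism, and let $q_1<\dots<q_{m-n}$ be the rows of $M$ without a pivot. Put
$$\eta=\operatorname{dlog}(t_{q_1},\dots,t_{q_{m-n}}),\qquad D=\det(M|e_{q_1}|\cdots|e_{q_{m-n}}).$$
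Up to sign, $D$ is the product of the pivots, so it is a nonzero integer. If $m=n$, then $\eta=1$ and $D=\det M$.

**Corollary 5** ([GO, Proposition 5.3]). *For every $n$-form $\omega$ over $L_n$,*
$$\operatorname{res}(\phi(\omega)\wedge\eta)=D\operatorname{res}\omega.$$

*Proof.* Write $\omega=f\operatorname{dlog}t$. Both sides are linear and continuous in $f$. For $f=t^l$, apply Lemma 4 to $(u_1,\dots,u_n,t_{q_1},\dots,t_{q_{m-n}})$ with exponent $(l,0)$. ∎

## 4. Proof of the Main Theorem

Write $\operatorname{dlog}u=J\operatorname{dlog}t$. The continuous $A$-linear map $\phi^\vee(f)=\phi^T(Jf)$ satisfies (2). Taking $\omega=t^{-l}\operatorname{dlog}t$ in (2) gives
$$[\phi^\vee(f)]_l=\operatorname{res}(fu^{-l}\operatorname{dlog}u).\tag{6}$$
By (4) and (6), the formation of $\phi$ and $\phi^\vee$ from $u$ commutes with every homomorphism of coefficient rings.

**(a) ⇒ (b)** is trivial.

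**(b) ⇒ (c).** Surjectivity survives reduction modulo a maximal ideal, so assume that $A$ is a field. If $f\ne0$ has least exponent $l$, then $\phi(f)$ has least exponent $Ml$, by (4) and because $M$ is increasing. Hence $M\mathbb Z^n=\mathbb Z^n$.

**(c) ⇒ (d).** By Proposition 3, $M$ is upper triangular with positive diagonal. Its determinant is $\pm1$, so the diagonal entries are $1$.

**(d) ⇒ (a), with $\phi^{-1}=\phi^\vee$.** By (2) and Corollary 5,
$$\operatorname{res}\big(\phi^\vee(\phi f)\,\omega\big)=\operatorname{res}\phi(f\omega)=\operatorname{res}(f\omega)$$
for all $f$ and $\omega$. Therefore
$$\phi^\vee\phi=\mathrm{id}\tag{7}$$
for every continuous endomorphism satisfying (d), over every ring.

By Proposition 3, there is a continuous $A[s]$-algebra endomorphism $\Phi$ of $L_n(A[s])$ with
$$\Phi(t_i)=c_it^{v_i}(1+sg_i).$$
Its valuation matrix is $M$. At $s=1$ it specializes to $\phi$. At $s=0$ it specializes to the monomial substitution $\mu:t^l\mapsto c^lt^{Ml}$. This map is bijective, because $M$ is an order-preserving automorphism of $\mathbb Z^n$. By (7), $\mu^\vee=\mu^{-1}$ is injective.

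It follows that $\Phi^\vee$ is injective. Indeed, suppose $\Phi^\vee F=0$ with $F\ne0$, and write $F=s^jG$ with $G|_{s=0}\ne0$. Since $s$ is not a zero divisor, $\Phi^\vee G=0$. Putting $s=0$ gives $\mu^\vee(G|_{s=0})=0$, a contradiction.

By (7) for $\Phi$, we have $\Phi^\vee(\Phi\Phi^\vee-\mathrm{id})=0$. Hence $\Phi\Phi^\vee=\mathrm{id}$. Apply this to $f\in L_n(A)\subset L_n(A[s])$ and put $s=1$ to get $\phi\phi^\vee=\mathrm{id}$. Together with (7), this shows that the continuous map $\phi^\vee$ is inverse to $\phi$. The explicit formula is (6). ∎

## 5. Every continuous homomorphism is injective

Gorchinskiy and Osipov prove injectivity when $D$ is not a zero divisor in $A$ [GO, Corollary 5.6], and ask whether it can fail otherwise. It cannot.

**Theorem 6.** *Every continuous $A$-algebra homomorphism $\phi:L_n\to L_m$ has a continuous $A$-linear left inverse.*

*Proof.* Pairing both sides with an arbitrary element of $L_n$ shows that
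$$\phi^T(\phi(f)\,h)=f\,\phi^T(h).$$
So $I=\phi^T(L_m)$ is an ideal of $L_n$. It suffices to show that $I=L_n$: if $\phi^T(h)=1$, then $y\mapsto\phi^T(yh)$ is a left inverse.

Write $\operatorname{dlog}u\wedge\eta=J\operatorname{dlog}t$. Corollary 5 says that $\phi^T(J)=D$, so $D\in I$. Suppose that $I$ lies in a maximal ideal $\mathfrak M$. Then $\mathfrak M$ contains a prime number $p$.

Choose a power $q$ of $p$ such that the nilpotent parts $\varepsilon_i$ of the $g_i$ satisfy $\varepsilon_i^q=0$. Consider the ideal $\mathfrak a=\{a\in A:a^q\in pA\}$. Since
$$f^q\equiv\sum_l[f]_l^q\,t^{ql}\pmod p,$$
a series has all its coefficients in $\mathfrak a$ exactly when its $q$-th power is divisible by $p$. Thus the $\varepsilon_i$ have coefficients in $\mathfrak a$, and every element of $L_n$ with coefficients in $\mathfrak a$ lies in $\mathfrak M$.

Now consider
$$\phi^T(1)=\sum_l[u^{-l}]_0\,t^l\in\mathfrak M.$$
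Modulo $\mathfrak a$, all exponents of $u^{-l}$ are at least $-Ml$. For $l<0$ they are therefore positive, so $[u^{-l}]_0\in\mathfrak a$. Hence the part of $\phi^T(1)$ with negative exponents lies in $\mathfrak M$. So does the remaining part $1+\sum_{l>0}[u^{-l}]_0t^l$, which is a unit by Lemma 2. This is a contradiction. ∎

## Appendix: the form (1) of a unit

First, every idempotent $f\in L_n(A)$ lies in $A$. Fix $i$, and let $f'\in L_n(A[x^{\pm1}])$ be obtained from $f$ by $t_i\mapsto xt_i$. The difference of idempotents $\delta=f-f'$ satisfies $\delta^3=\delta$. It is divisible by $x-1$, hence by every power of $x-1$, so it is zero. Thus $f$ does not involve $t_i$.

We prove (1) by induction on $n$, the case $n=0$ being trivial. Let $R=L_{n-1}(A)$, and let $u=\sum_j r_jt_n^j$ be a unit of $R((t_n))$. For $\mathfrak p\in\operatorname{Spec}R$, let $o(\mathfrak p)$ be the order of $u$ modulo $\mathfrak p$. The sets $\{o\le k\}$ are open. So are the sets $\{o\ge k\}$, because $u^{-1}$ has order $-o$.

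Hence $o$ becomes constant after splitting $R$ by finitely many idempotents. These lie in $A$, so we may assume that $o=k$ everywhere. Then $r_k$ is a unit of $R$, and the finite sum $\sum_{j<k}r_jt_n^j$ is nilpotent. Applying the induction hypothesis to $r_k$ gives (1). ∎
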